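\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\per}{\mathsf{d}}
\allowdisplaybreaks

\begin{document}

\title[First returns on transitive graphs]{First returns of random walks on transient transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider simple random walk on a transient vertex-transitive graph with spectral radius $\rho$. Let $u_n$ be the probability of a return to the starting point at time $n$, and $f_n$ the probability that the first return occurs at time $n$. We prove that $f_n/u_n$ converges, along multiples of the period, to the positive constant $(1-\sum_k f_k\rho^{-k})^2$. This settles a conjecture of Tang \cite{Tang}, with no assumption on growth, amenability or unimodularity. We also prove a law of large numbers for the range of the random walk bridge on every infinite transitive graph, a problem proposed by Benjamini, Izkovsky and Kesten \cite{BIK}. Both results follow from a bound on the intermediate returns of the bridge, which we derive from an $L^1$ Hardy inequality for truncated Green functions.
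\end{abstract}

\maketitle

\section{Introduction}

Return probabilities have been central to the theory of random walks since P\'olya's theorem on recurrence and transience \cite{Polya}. For a walk $(X_n)$ started at $o$, put
\[
u_n:=\mathbb P(X_n=o),\qquad f_n:=\mathbb P(X_n=o,\ X_k\neq o\text{ for }0<k<n),
\]
with $f_0:=0$. The two sequences determine each other through the renewal equation
\begin{equation}\label{renewal}
u_n=\sum_{k=1}^{n}f_k\,u_{n-k},\qquad n\geq1.
\end{equation}
The walk conditioned on $X_n=o$ is called the \emph{bridge} of length $n$. We denote its law and expectation by $\mathbf P_n$ and $\mathbf E_n$. The quotient $f_n/u_n$ is the probability that the bridge avoids $o$ between its endpoints. For simple random walk and even $n$, it is of order $1/n$ on $\Z$ and of order $(\log n)^{-2}$ on $\Z^2$ \cite{JP}. On $\Z^d$ with $d\geq3$, it converges to the square of the escape probability \cite{DK}.

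\smallskip

The same quantities are of interest on any homogeneous state space. By a \emph{transitive walk} we mean a symmetric irreducible stochastic matrix $P=(p(x,y))$ on a countably infinite set $V$, invariant under a group that acts transitively on $V$. It has \emph{finite range} if $p(o,\cdot)$ has finite support. The main examples are simple random walks on infinite, connected, locally finite, vertex-transitive graphs (\emph{transitive graphs}, for short) and irreducible symmetric random walks on countably infinite groups. We write $p_n(x,y)$ for the entries of $P^n$ and $\per\in\{1,2\}$ for the period, and we set
\[
\rho:=\limsup_{n\to\infty}u_n^{1/n}=\|P\|_{\ell^2(V)\to\ell^2(V)},\qquad F_*:=\sum_{k\geq1}f_k\,\rho^{-k}.
\]
In the two families of examples, Kesten's criterion says that $\rho<1$ exactly when the graph or the group is nonamenable. A theorem going back to Guivarc'h \cite{Guivarch} gives $\sum_n u_n\rho^{-n}<\infty$, or equivalently $F_*<1$, on every transient transitive graph. We refer to \cite{Woess} for these facts.

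\subsection{First returns on transitive graphs}
Tang \cite[Conjecture 1.4]{Tang} conjectured that, for simple random walk on every transient transitive graph, $f_n$ and $u_n$ have the same order, and more precisely that
\begin{equation}\label{conj}
\lim_{n\to\infty,\ \per\mid n}\frac{f_n}{u_n}=(1-F_*)^2\in(0,1).
\end{equation}
This was proved for $\Z^d$, $d\geq3$, by Doney and Korshunov \cite{DK}, and for hyperbolic groups it follows from the work of Gou\"ezel \cite{Gouezel}. Further examples are collected in \cite[Section 6]{Tang}. For graphs with a closed, transitive, nonunimodular group of automorphisms, Tang \cite[Theorem 1.5]{Tang} obtained the weaker estimate $f_n\geq c\,n^{-C}u_n$.

As far as we know, every established case of \eqref{conj} rests on precise information about the asymptotics of $u_n$. Such information is not available in general. Already among amenable groups, the decay of $u_n$ can be prescribed with great freedom \cite{BZ}. Upper bounds on $u_n\rho^{-n}$ cannot replace it, since even decay faster than every power does not imply \eqref{conj}; see Remark \ref{rem:example}. What is needed is a regularity property, which compares $u_n$ with its own values at earlier times.

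Our main result proves the conjecture in full. It holds under the hypothesis
\begin{equation}\label{H}
P\text{ is transient and has finite range,}\quad\text{or}\quad\rho<1.\tag{H}
\end{equation}

\begin{theorem}\label{thm:main}
Every transitive walk satisfying \eqref{H} obeys \eqref{conj}. In particular, \eqref{conj} holds for simple random walk on every transient transitive graph, and for every irreducible symmetric random walk on a countable nonamenable group.
\end{theorem}

The proof also identifies the limit law of the number of returns of the bridge.

\begin{corollary}[Number of returns]\label{cor:returns}
Assume \eqref{H}, and let $Z_n:=\#\{1\leq k\leq n:X_k=o\}$. Then, for every $j\geq1$,
\[
\lim_{n\to\infty,\ \per\mid n}\mathbf P_n(Z_n=j)=j\,F_*^{\,j-1}(1-F_*)^2.
\]
\end{corollary}

The regularity property behind these statements is the following bound for $\mathbf P_n(X_k=o)=u_ku_{n-k}/u_n$.

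\begin{theorem}[Intermediate returns]\label{thm:bridge}
Assume \eqref{H}, and let $1<\gamma<3/2$. There is a constant $C=C(P,\gamma)$ such that
\begin{equation}\label{bridge}
u_k\,u_{n-k}\leq C\,(1+k)^{-\gamma}\,u_n\qquad\text{for all }0\leq k\leq n/2.
\end{equation}
If $\rho<1$, then $\gamma=3/2$ is also allowed.
\end{theorem}

No exponent larger than $3/2$ is possible on $\Z^3$ or on a regular tree. That an estimate of this kind leads to \eqref{conj} is known from the theory of subexponential sequences \cite{CNW}; see also \cite[Section 6]{Tang}. The new point is that it always holds.

\smallskip

Our proof of Theorem \ref{thm:bridge} resembles the scheme with which Banerjee, Kijaczko and Sahu \cite{BKS} obtained Hardy--Sobolev--Maz'ya inequalities for $1<p<2$. After a ground-state transformation, they keep the convexity remainder in the degenerate form $|b|^2(|a|+|b|)^{p-2}$, and call its integral a mixed energy. They combine this energy with a weighted $L^1$ inequality and close the estimate by absorption. Here the remainder has the same form with $p=1$, and the ground state is the geometric mean of two Green functions. This choice of ground state is the supersolution construction of Devyver, Fraas and Pinchover \cite{DFP}; for graphs, see \cite{KPP}. Summing over the two poles, we bound the cube of a two-point sum of Green functions by a three-point sum. On hyperbolic groups, these two sums were compared by Gou\"ezel and Lalley \cite{GL} and Gou\"ezel \cite{Gouezel}, using Ancona's inequalities.

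To obtain regularity, we work with the local exponential rate of $u_n$ at a given time in place of $\rho$. The corresponding parameter lies beyond the radius of convergence of the Green function. We therefore truncate the Green function in time and prove the Hardy inequality in space-time.

\begin{remark}\label{rem:example}
When $\rho=1$, the finite range assumption cannot simply be dropped. Let $\Gamma_1\subset\Gamma_2\subset\cdots$ be finite subgroups exhausting $\bigoplus_{\mathbb N}\Z/2\Z$, with $|\Gamma_j|\geq2^{j^2}$. At each step, choose a label $j\geq1$ with probability $2^{-j}$ and add a uniform element of $\Gamma_j$. Put $s_j:=1-2^{-j}$ and $\kappa_j:=2^{-j}/|\Gamma_j|$. If the largest of the first $n$ labels is $j$, then $X_n$ is uniform on $\Gamma_j$. Hence $u_n\leq\sum_js_j^n/|\Gamma_j|$, which decays faster than every power of $n$. Given that the first $n$ labels are at most $j$, each step lands at $0$ with conditional probability at least $\kappa_j$. Thus
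\[
u_n\geq\kappa_js_j^n,\qquad f_n\leq s_j^n(1-\kappa_j)^{n-1}+|\Gamma_{j+1}|^{-1}.
\]
Choosing inductively first $n_j$ and then $\Gamma_{j+1}$ large enough, we get $f_{n_j}/u_{n_j}\to0$.
\end{remark}

\subsection{The range of the bridge}
Let $R_n:=\#\{X_1,\dots,X_n\}$. For the unconditioned walk, $R_n/n$ converges in probability to the escape probability $1-\sum_kf_k$. On $\Z^d$ this is due to Dvoretzky and Erd\H{o}s \cite{DE}. Benjamini, Izkovsky and Kesten \cite{BIK} proposed the corresponding problem for bridges on transitive graphs and groups, with the aim of relating the answer to the structure of the group. They found the first-order behaviour under additional hypotheses on the walk, and showed that conditioning changes it on regular trees. For bridges on $\Z^d$ see also \cite{Hamana}, and for recent work on finite Ramanujan graphs see \cite{Benjamini}. Our second main result solves the problem on every transitive graph.

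\begin{theorem}\label{thm:range}
Let $P$ be a transitive walk which has finite range or satisfies $\rho<1$. Then
\[
\lim_{n\to\infty,\ \per\mid n}\mathbf E_n\left|\frac{R_n}{n}-(1-F_*)\right|=0.
\]
In particular, for simple random walk on a transitive graph, $R_n/n$ has the same limit for the bridge as for the unconditioned walk if and only if the graph is amenable.
\end{theorem}

\smallskip
\noindent\textbf{Organization of the article.}
Section \ref{S2} introduces the mixed energy and contains the $L^1$ Hardy inequality. Section \ref{S3} bounds this energy from above and from below, and deduces the key estimate. Theorems \ref{thm:bridge} and \ref{thm:main} and Corollary \ref{cor:returns} are proved in Section \ref{S4}, and Theorem \ref{thm:range} in Section \ref{S5}.

\section{A Hardy inequality for truncated Green functions}\label{S2}

Our starting point is a remainder in the concavity of the geometric mean. It plays the part of \cite[Lemma 2.1]{BKS}. We use the convention $0/0=0$.

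\begin{lemma}\label{lem:elem}
For all $s,t\geq0$,
\[
\frac{s+t}{2}-\sqrt{st}\ \geq\ \frac14\,\frac{(s-t)^2}{s+t}.
\]
\end{lemma}

\begin{proof}
The left-hand side equals $\frac12(s-t)^2/(\sqrt s+\sqrt t)^2$, and $(\sqrt s+\sqrt t)^2\leq2(s+t)$.
\end{proof}

Let $P$ be a transitive walk, and let $r\geq1$ be arbitrary for the moment. For integers $k,L\geq0$, put
\[
a_k:=r^ku_k,\qquad G_L(x,y):=\sum_{k=0}^{L}r^kp_k(x,y).
\]
The kernel $G_L$ is bounded, symmetric and nondecreasing in $L$. By symmetry and transitivity,
\begin{equation}\label{chi}
\chi_L:=\sum_{x\in V}G_L(z,x)^2=\sum_{i,j=0}^{L}a_{i+j}
\end{equation}
does not depend on $z$. For $L\geq1$ we have
\begin{equation}\label{rec}
G_L(z,x)=\mathbf 1_{\{z=x\}}+r\sum_{w}p(z,w)\,G_{L-1}(w,x).
\end{equation}
Here and below, sums over $w$ run over the vertices with $p(z,w)>0$. For such $w$, define
\[
K_L^x(z,w):=\frac{G_{L-1}(w,x)}{G_L(z,x)}.
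\]
By \eqref{rec}, the numerator vanishes whenever the denominator does. Therefore, in all cases,
\begin{equation}\label{K}
G_{L-1}(w,x)=K_L^x(z,w)\,G_L(z,x),\qquad r\sum_wp(z,w)K_L^x(z,w)\leq1.
\end{equation}

Applying Lemma \ref{lem:elem} to these quotients for two poles $x$ and $y$ leads to the following quantities.

\begin{definition}[Mixed energy]\label{def:J}
For $x,y,z\in V$, define the ground state (for $L\geq0$) and the Hardy weight (for $L\geq1$) by
\begin{align*}
\omega_L^{x,y}(z)&:=\sqrt{G_L(z,x)\,G_L(z,y)},\\
W_L^{x,y}(z)&:=\frac r4\sum_wp(z,w)\,\frac{\big(K_L^x(z,w)-K_L^y(z,w)\big)^2}{K_L^x(z,w)+K_L^y(z,w)}.
\end{align*}
The mixed energy is
\[
J_L:=\sum_{x,y\in V}\omega_L^{x,y}(z)^4\,W_L^{x,y}(z).
\]
By transitivity, it does not depend on $z$.
\end{definition}

\begin{lemma}[$L^1$ Hardy inequality]\label{lem:hardy}
For all $x,y\in V$ and $L\geq1$,
\[
\sum_{k=0}^{L-1}\sum_{z\in V}r^kp_k(o,z)\,W_{L-k}^{x,y}(z)\,\omega_{L-k}^{x,y}(z)\ \leq\ \omega_L^{x,y}(o).
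\]
\end{lemma}

\begin{proof}
We omit the superscripts on $\omega$ and $W$. For $\ell\geq1$, Lemma \ref{lem:elem} and \eqref{K} give
\[
r(P\omega_{\ell-1})(z)=\omega_\ell(z)\;r\sum_wp(z,w)\sqrt{K_\ell^x(z,w)K_\ell^y(z,w)}\leq\omega_\ell(z)\big(1-W_\ell(z)\big).
\]
Thus $W_\ell\,\omega_\ell\leq\omega_\ell-rP\omega_{\ell-1}$. Take $\ell=L-k$, apply $r^kP^k$ and sum over $0\leq k<L$. The right-hand side telescopes to $\omega_L-r^LP^L\omega_0\leq\omega_L$. Evaluating at $o$ proves the lemma.
\end{proof}

\section{Bounds for the mixed energy and the key estimate}\label{S3}

We first use Lemma \ref{lem:hardy} to bound the mixed energy from above, for every $r\geq1$. We then choose $r$ and prove a lower bound. Comparing the two bounds gives the key estimate. The section ends with two known facts needed in Section \ref{S4}.

The next lemma is the truncated form of a standard inequality for Green functions.

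\begin{lemma}\label{lem:product}
For all $x,y,z\in V$ and $L\geq0$,
\[
G_L(x,z)\,G_L(z,y)\leq G_L(o,o)\,G_{2L}(x,y).
\]
\end{lemma}

\begin{proof}
Let $T:=\inf\{k\geq0:X_k=z\}$ and $H:=\sum_{k=0}^Lr^k\,\mathbb P_x(T=k)$. The strong Markov property at $T$ gives $G_L(x,z)\leq H\,G_L(z,z)$ and $H\,G_L(z,y)\leq G_{2L}(x,y)$. Finally, $G_L(z,z)=G_L(o,o)$.
\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
For every integer $M\geq1$,
\[
\sum_{k=0}^{M-1}\Big(\sum_{j=0}^{M}a_{k+j}\Big)J_{2M-k}\ \leq\ G_{2M}(o,o)^2\sum_{n=0}^{12M}(n+1)^2a_n.
\]
\end{lemma}

\begin{proof}
Fix $x,y\in V$ and put $g_0:=G_{2M}(o,o)$. For $L\leq2M$ and $z\in V$, three applications of Lemma \ref{lem:product} at level $2M$ give
\begin{align*}
G_M(z,o)\,\omega_L^{x,y}(z)^3
&=\sqrt{G_M(o,z)G_L(z,x)}\,\sqrt{G_M(o,z)G_L(z,y)}\;G_L(x,z)G_L(z,y)\\
&\leq g_0^2\,\sqrt{G_{4M}(o,x)\,G_{4M}(o,y)}\;G_{4M}(x,y).
\end{align*}
The last expression depends on neither $z$ nor $L$. We multiply the inequality of Lemma \ref{lem:hardy}, at level $2M$, by this expression and keep only the terms with $k<M$. Since $\omega_{2M}^{x,y}(o)^2\leq G_{4M}(o,x)G_{4M}(o,y)$, we obtain
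\begin{multline*}
\sum_{k=0}^{M-1}\sum_{z}r^kp_k(o,z)\,G_M(z,o)\;\omega_{2M-k}^{x,y}(z)^4\,W_{2M-k}^{x,y}(z)\\
\leq g_0^2\,G_{4M}(o,x)\,G_{4M}(x,y)\,G_{4M}(y,o).
\end{multline*}
Now sum over $x$ and $y$; all terms are nonnegative. On the left, use Definition \ref{def:J} and
\[
\sum_zr^kp_k(o,z)G_M(z,o)=\sum_{j=0}^Ma_{k+j}.
\]
On the right we get $g_0^2\sum_{i,j,l=0}^{4M}a_{i+j+l}$, and at most $(n+1)^2$ triples have $i+j+l=n$.
\end{proof}

To choose $r$, recall that $u_n=\int t^n\,d\sigma(t)$, where $\sigma$ is the spectral measure of $P$ at $o$, a probability measure on $[-\rho,\rho]$. For even $j$ we have $u_j>0$, and this representation and the Cauchy--Schwarz inequality give
\begin{equation}\label{CS}
u_{j+1}\leq u_j,\qquad u_{j+1}^2\leq u_ju_{j+2},\qquad u_{j+2}^2\leq u_ju_{j+4}.
\end{equation}
It follows that
\begin{equation}\label{logconvex}
\frac{u_{j+2}}{u_j}\ \text{ is nondecreasing in }j=0,2,4,\dots,\text{ and tends to }\rho^2.
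\end{equation}

\begin{lemma}[Parameters]\label{lem:param}
Assume \eqref{H}. Let $N\geq2$ be even, and set
\begin{equation}\label{param}
r=r_N:=\sqrt{u_{N-2}/u_N},\qquad\eps=\eps_N:=1-1/r.
\end{equation}
Then:
\begin{enumerate}
\item[(i)] $0<\eps<1$ and $\eps\geq1-\rho$;
\item[(ii)] $e^{\eps}\leq r\leq e^{\eps/\sqrt{u_2}}$;
\item[(iii)] $a_k\leq a_j$ whenever $j$ is even and $0\leq j\leq k\leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{logconvex}, $\sqrt{u_2}\leq1/r\leq\rho\leq1$. If $r=1$, then \eqref{logconvex} forces $u_N=u_{N+2}=\cdots$, which contradicts transience. This proves (i). Part (ii) follows from $1/r=1-\eps\leq e^{-\eps}$ and $r\leq e^{r-1}=e^{r\eps}$. For even $j\leq N-2$, \eqref{logconvex} gives $a_{j+2}/a_j\leq r^2u_N/u_{N-2}=1$. Then $a_{j+1}\leq\sqrt{a_ja_{j+2}}\leq a_j$ by \eqref{CS}, and (iii) follows.
\end{proof}

In the next two statements, \eqref{H} is assumed, and $a_k$, $G_L$, $\chi_L$ and $J_L$ refer to the choice \eqref{param}. We also fix $\delta>0$, depending only on $P$, such that
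\begin{equation}\label{delta}
\sum_{w:\ p(o,w)<\delta}p(o,w)\leq\frac{1-\rho}{4}.
\end{equation}
If $\rho<1$, every small enough $\delta$ works. If $P$ has finite range, we may take its smallest positive entry.

\begin{lemma}[Lower bound]\label{lem:lower}
If $16/\eps\leq L\leq N/2$, then
\[
J_L\geq\frac{\delta\eps}{16}\,\chi_L^2.
\]
\end{lemma}

\begin{proof}
We first check that $\chi_L$ varies slowly. Let $L':=2\lfloor L/2\rfloor$. By \eqref{chi}, the difference $\chi_L-\chi_{L-1}$ is a sum of $2L+1$ terms $a_n$ with $L\leq n\leq2L\leq N$. Lemma \ref{lem:param}(iii) therefore gives
\[
\chi_L-\chi_{L-1}\leq2(L+1)a_{L'},\qquad
\chi_L\geq\sum_{\substack{0\leq n\leq L'\\ n\text{ even}}}(n+1)a_n\geq\frac{(L+1)^2}{4}\,a_{L'}.
\]
Hence
\begin{equation}\label{slow}
1\geq\frac{\chi_{L-1}}{\chi_L}\geq1-\frac{8}{L+1}\geq1-\frac\eps2.
\end{equation}

Fix $z$, and consider the probability measure $\nu(x):=G_L(z,x)^2/\chi_L$ on $V$. For $w$ with $p(z,w)>0$, let $m_w$ and $v_w$ be the mean and the variance of $x\mapsto K_L^x(z,w)$ under $\nu$. The identity in \eqref{K}, together with \eqref{chi} at the vertex $w$, yields
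\[
m_w^2+v_w=\frac1{\chi_L}\sum_xG_{L-1}(w,x)^2=\frac{\chi_{L-1}}{\chi_L}.
\]
In particular, $m_w,v_w\in[0,1]$. Averaging the inequality in \eqref{K} with respect to $\nu$ gives $\sum_wp(z,w)m_w\leq1/r=1-\eps$. Since $m_w^2\leq m_w$, we conclude from \eqref{slow} that
\[
\sum_wp(z,w)\,v_w\geq\Big(1-\frac\eps2\Big)-(1-\eps)=\frac\eps2.
\]
By \eqref{delta} and Lemma \ref{lem:param}(i), the vertices with $p(z,w)<\delta$ contribute at most $\eps/4$ to this sum. For the other vertices, \eqref{K} gives $K_L^x(z,w)\leq1/\delta$ for every $x$. Consequently,
\begin{align*}
J_L&\geq\frac\delta8\,\chi_L^2\sum_{w:\ p(z,w)\geq\delta}p(z,w)\sum_{x,y}\nu(x)\nu(y)\big(K_L^x(z,w)-K_L^y(z,w)\big)^2\\
&=\frac\delta4\,\chi_L^2\sum_{w:\ p(z,w)\geq\delta}p(z,w)\,v_w\ \geq\ \frac{\delta\eps}{16}\,\chi_L^2.\qedhere
\end{align*}
\end{proof}

The upper bound contains the diagonal of the truncated Green function, for which we do not yet have an estimate uniform in $N$. We obtain one by absorption.

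\begin{proposition}[Key estimate]\label{prop:key}
There is a constant $C=C(P)$ such that, for every even $N$ with $\eps_NN\geq400$,
\[
r_N^N\,u_N\leq C\,\eps_N^{-1/2}N^{-3/2}.
\]
\end{proposition}

\begin{proof}
Put $g:=G_N(o,o)=\sum_{k=0}^Na_k<\infty$. Let $M$ be an even integer with $16/\eps\leq M\leq N/12$, and let
\[
S:=\sum_{n=0}^{M-1}(n+1)a_n.
\]
Keeping the even terms and using Lemma \ref{lem:param}(iii), we find
\begin{equation}\label{S}
S\geq\frac{M^2}{4}\,a_M.
\end{equation}
The same monotonicity gives, with $C_0:=1+4\cdot13^3$,
\[
\sum_{n=0}^{12M}(n+1)^2a_n\leq MS+(13M)^3a_M\leq C_0MS.
\]
On the other hand, $\sum_{k=0}^{M-1}\sum_{j=0}^Ma_{k+j}\geq S$. For $M<L\leq2M$ we have $\chi_L\geq S$, and Lemma \ref{lem:lower} applies. Lemma \ref{lem:upper} now gives
\[
\frac{\delta\eps}{16}\,S^3\leq C_0\,g^2MS.
\]
Combining this with \eqref{S}, we obtain
\begin{equation}\label{aM}
a_M\leq16\sqrt{C_0/\delta}\;g\,\eps^{-1/2}M^{-3/2}.
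\end{equation}

Given $k$ with $400/\eps\leq k\leq N$, let $M$ be the largest even integer not exceeding $k/12$. Then $M\geq k/24\geq16/\eps$ and $a_k\leq a_M$. So \eqref{aM} implies
\begin{equation}\label{ak}
a_k\leq C_1\,g\,\eps^{-1/2}k^{-3/2}\qquad\text{for }400/\eps\leq k\leq N,
\end{equation}
where $C_1$ depends only on $\delta$.

To bound $g$, put $\Lambda:=\max\{400,36C_1^2\}$ and split its defining sum at $\Lambda/\eps$. For $k\leq\Lambda/\eps$, Lemma \ref{lem:param}(ii) gives $a_k\leq e^{\Lambda/\sqrt{u_2}}u_k$. For the remaining terms, if there are any, we use \eqref{ak} and the bound $\sum_{k>t}k^{-3/2}\leq3t^{-1/2}$ for $t\geq1$. This gives
\[
g\leq e^{\Lambda/\sqrt{u_2}}\sum_{k\geq0}u_k+3C_1\Lambda^{-1/2}g\leq e^{\Lambda/\sqrt{u_2}}\sum_{k\geq0}u_k+\frac g2.
\]
The series converges by transience. Since $g$ is finite, it is bounded by a constant depending only on $P$. Taking $k=N$ in \eqref{ak} finishes the proof.
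\end{proof}

When $\rho=1$, the factor $\eps_N^{-1/2}$ is unbounded. We compensate for it with the following consequence of the theorems of Gromov, Trofimov and Varopoulos. See \cite[Theorem 5.11 and Corollary 14.5]{Woess}, or the summary in \cite[Section 1.1]{Tang}.

\begin{theorem}\label{thm:growth}
Let $P$ be a transient transitive walk of finite range, and let $B(n)$ be the set of vertices that can be reached from $o$ in at most $n$ steps. Then $u_n=O(n^{-3/2})$. Moreover, either $|B(n)|=O(n^A)$ for some $A$, or $u_n=O(n^{-D})$ for every $D>0$.
\end{theorem}

Finally, we need the ratio limit theorem for return probabilities. It is known (see, for instance, \cite{Tang}), and we include a short proof in our setting.

\begin{lemma}[Ratio limit]\label{lem:ratio}
For every transitive walk, $u_{n+\per}/u_n\to\rho^{\per}$ as $n\to\infty$ along multiples of $\per$.
\end{lemma}

\begin{proof}
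For $\per=2$ this is \eqref{logconvex}. If $\per=1$, choose an odd $\ell$ with $u_\ell>0$. The symmetric matrix $Q:=P^\ell-u_\ell I$ has nonnegative entries, so for real $\phi\in\ell^2(V)$,
\[
|\langle Q\phi,\phi\rangle|\leq\langle Q|\phi|,|\phi|\rangle\leq(\rho^\ell-u_\ell)\|\phi\|_2^2.
\]
Thus $P^\ell\geq(2u_\ell-\rho^\ell)I$, and $\sigma$ is supported in $[-\rho',\rho]$ for some $0\leq\rho'<\rho$. By the definition of $\rho$, the support of $\sigma$ must then contain $\rho$. Hence $u_n=(1+o(1))\int_{(s,\rho]}t^n\,d\sigma(t)$ for each $s\in(\rho',\rho)$. All limit points of $u_{n+1}/u_n$ therefore lie in $[s,\rho]$, and we let $s\uparrow\rho$.
\end{proof}

\section{Proof of the main theorem}\label{S4}

We first turn Proposition \ref{prop:key} into the bound on intermediate returns, and then insert that bound into the renewal equation. The constants below depend only on $P$ and $\gamma$.

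\begin{proof}[\textbf{Proof of Theorem \ref{thm:bridge}}]
We claim that
\begin{equation}\label{claim}
r_N^N\,u_N\leq CN^{-\gamma}\qquad\text{for every even }N\geq2.
\end{equation}
In the notation of Lemma \ref{lem:param}, the left-hand side is $a_N$. Under \eqref{H} we have $u_n=O(n^{-3/2})$, by Theorem \ref{thm:growth} or because $u_n\leq\rho^n$. If $\eps N<400$, then Lemma \ref{lem:param}(ii) gives $a_N\leq Cu_N\leq CN^{-3/2}$. We may therefore assume $\eps N\geq400$, so that Proposition \ref{prop:key} applies. If $\rho<1$, then $\eps\geq1-\rho$, and \eqref{claim} follows with $\gamma=3/2$.

Suppose now that $\rho=1$, so that $P$ has finite range. Choose an even $j\in[1/\eps,3/\eps]$. Then $j\leq N$, and Lemma \ref{lem:param}(ii), (iii) give
\begin{equation}\label{early}
a_N\leq a_j\leq Cu_j.
\end{equation}
We treat the two alternatives of Theorem \ref{thm:growth} separately.

\smallskip
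\emph{Case A: $u_n=O(n^{-D})$ for every $D$.} Fix $D$ with $3D/(2D+1)\geq\gamma$. By \eqref{early}, $a_N\leq C\eps^D$. Together with Proposition \ref{prop:key}, this yields
\[
a_N^{2D+1}\leq C\,\eps^D\big(\eps^{-1/2}N^{-3/2}\big)^{2D}=CN^{-3D},
\]
which implies \eqref{claim}.

\smallskip
\emph{Case B: $|B(n)|=O(n^A)$.} By the Cauchy--Schwarz inequality,
\[
u_N=\sum_xp_{N/2}(o,x)^2\geq|B(N/2)|^{-1}.
\]
Since $a_N\leq a_0=1$, we get $e^{\eps N}\leq r^N\leq CN^A$, and so $\eps\leq C(\log N)/N$. Now \eqref{early} gives $a_N\leq C\eps^{3/2}\leq CN^{-\gamma}$. This completes the proof of \eqref{claim}.

\smallskip
Next, let $k,m$ be even with $2\leq k\leq m$. The quotient $u_{m+k}/u_m$ is a product of $k/2$ factors $u_{i+2}/u_i$ with even $i\geq k$. By \eqref{logconvex}, each factor is at least $u_k/u_{k-2}=r_k^{-2}$. Using \eqref{claim} with $N=k$, we obtain
\begin{equation}\label{even}
u_ku_m\leq r_k^k\,u_k\,u_{k+m}\leq C(1+k)^{-\gamma}u_{k+m}.
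\end{equation}
The inequality between the outer terms is trivial for $k=0$.

For general $0\leq k\leq n/2$, let $k'\leq m'$ be the largest even integers not exceeding $k$ and $n-k$, respectively. By \eqref{CS} and \eqref{even},
\[
u_ku_{n-k}\leq u_{k'}u_{m'}\leq C(1+k)^{-\gamma}u_{k'+m'}.
\]
Since $n-2\leq k'+m'\leq n$, Lemma \ref{lem:ratio} gives $u_{k'+m'}\leq Cu_n$ for all large $n$ divisible by $\per$. The remaining $n$ either lie in a bounded set or satisfy $u_n=0$. For these, \eqref{bridge} follows from $u_ku_{n-k}\leq u_n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Fix $\gamma\in(1,3/2)$ and put
\[
b_n:=\rho^{-\per n}u_{\per n},\qquad h_n:=\rho^{-\per n}f_{\per n}.
\]
Let $*$ denote convolution of sequences indexed by $n\geq0$, and let $\mathbf e:=(1,0,0,\dots)$. Then \eqref{renewal} reads
\begin{equation}\label{inverse}
(\mathbf e-h)*b=\mathbf e.
\end{equation}
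For large $n$ we have $b_n>0$, and we define
\[
\pi_n(k):=\frac{b_kb_{n-k}}{b_n}\quad\text{for }0\leq k<n/2,\qquad\pi_n(k):=0\quad\text{for }k\geq n/2.
\]
By Lemma \ref{lem:ratio}, $\pi_n(k)\to b_k$ for each $k$. By Theorem \ref{thm:bridge}, $\pi_n(k)\leq C(1+k)^{-\gamma}$. Dominated convergence shows that $\sum_kb_k<\infty$ and
\begin{equation}\label{l1}
\sum_{k\geq0}|\pi_n(k)-b_k|\longrightarrow0.
\end{equation}
Summing \eqref{inverse} gives $(1-F_*)\sum_kb_k=1$, so $F_*\in(0,1)$.

Consider two sequences of the form $x_n=\xi_nb_n$ and $y_n=\eta_nb_n$, with $\xi_n,\eta_n\in[0,1]$. Splitting their convolution at $n/2$, we have
\[
\frac{(x*y)_n}{b_n}=\sum_{k=0}^n\pi_n(k)\,(\xi_k\eta_{n-k}+\eta_k\xi_{n-k})+O(n^{-\gamma}),
\]
where the error accounts for the term $k=n/2$. By \eqref{l1},
\begin{equation}\label{conv}
\frac{(x*y)_n}{b_n}=(x*\eta)_n+(y*\xi)_n+o(1).
\end{equation}

Since $0\leq h_n\leq b_n$, we can write $h_n=t_nb_n$ with $t_n\in[0,1]$. Apply \eqref{conv} with $x=h$, $\xi=t$, $y=b$ and $\eta\equiv1$. The left-hand side equals $1$ by \eqref{inverse}, and $(h*\eta)_n\to F_*$. Hence the bounded sequence $s:=b*t$ converges to $1-F_*$. Using \eqref{inverse} again, we have $t=(\mathbf e-h)*s$. Dominated convergence now gives
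\[
t_n=s_n-\sum_{k=1}^nh_k\,s_{n-k}\longrightarrow(1-F_*)^2,
\]
which is \eqref{conj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:returns}]
Let $h^{*j}$ be the $j$-fold convolution power of $h$. Then $0\leq h^{*j}\leq b$, the terms of $h^{*j}$ sum to $F_*^j$, and $\mathbf P_{\per n}(Z_{\per n}=j)=(h^{*j})_n/b_n$. By Theorem \ref{thm:main}, this quotient converges to $\lambda_1:=(1-F_*)^2$ when $j=1$. Suppose that it converges to $\lambda_j$ for some $j$. Then \eqref{conv}, with $x=h^{*j}$ and $y=h$, shows that for $j+1$ it converges to $\lambda_{j+1}=F_*^j\lambda_1+F_*\lambda_j$. By induction, $\lambda_j=jF_*^{j-1}\lambda_1$.
\end{proof}

\section{The range of the bridge on arbitrary transitive graphs}\label{S5}

We prove Theorem \ref{thm:range} by the classical method of counting each visited vertex at the time of its last visit; compare \cite{DE,BIK}. Short loops are handled by Lemma \ref{lem:ratio}, and long loops by Theorem \ref{thm:bridge}. All limits in $n$ are taken along multiples of $\per$.

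For $i,k\geq1$, let $E_{i,k}$ be the event that the first return to $X_i$ after time $i$ occurs at time $i+k$. Put $Y_{n,k}:=\sum_{i=1}^{n-k}\mathbf 1_{E_{i,k}}$. A time $i\in\{1,\dots,n\}$ is not the last visit to $X_i$ up to time $n$ precisely when one of the disjoint events $E_{i,k}$, $k\leq n-i$, occurs. Therefore
\begin{equation}\label{last}
R_n=n-\sum_{k=1}^{n-1}Y_{n,k}.
\end{equation}

\begin{lemma}[Loops of a fixed length]\label{lem:loops}
For every transitive walk, and $1\leq k<n$ with $u_n>0$,
\[
\mathbf E_nY_{n,k}=(n-k)\,\frac{f_k\,u_{n-k}}{u_n}.
\]
For each fixed $k$, we have $\mathbf E_n\big(Y_{n,k}/n-f_k\rho^{-k}\big)^2\to0$.
\end{lemma}

\begin{proof}
First return probabilities are the same at every vertex. By the Markov property, for $i+k\leq n$,
\[
\mathbb P(E_{i,k},\,X_n=o)=\sum_xp_i(o,x)\,f_k\,p_{n-i-k}(x,o)=f_k\,u_{n-k}.
\]
This proves the first assertion. If $i+k\leq j\leq n-k$, the same argument gives
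\[
\mathbb P(E_{i,k}\cap E_{j,k},\,X_n=o)=f_k^2\,u_{n-2k}.
\]
If $\per\nmid k$, then $f_k=0$ and there is nothing more to prove. Otherwise, at most $2kn$ pairs $(i,j)$ satisfy $|i-j|<k$. So Lemma \ref{lem:ratio} shows that the first two moments of $Y_{n,k}/n$ converge to $f_k\rho^{-k}$ and $f_k^2\rho^{-2k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Suppose first that $P$ is recurrent. Then $\rho=1$ and $F_*=1$. By \eqref{last} and Lemma \ref{lem:loops},
\[
\limsup_{n\to\infty}\frac{\mathbf E_nR_n}{n}\leq1-\sum_{k\leq m}f_k\qquad\text{for every }m\geq1.
\]
The right-hand side tends to $0$ as $m\to\infty$, as required.

If $P$ is transient, then \eqref{H} holds. Fix $\gamma\in(1,3/2)$ and $m\geq1$. We use $f_k\leq u_k$ and apply Theorem \ref{thm:bridge}, with $j=n-k$ in place of $k$ when $k>n/2$. This gives
\[
\frac1n\sum_{m<k<n}\mathbf E_nY_{n,k}\leq C\sum_{m<k\leq n/2}k^{-\gamma}+\frac Cn\sum_{1\leq j<n/2}j^{1-\gamma}\leq C\big(m^{1-\gamma}+n^{1-\gamma}\big).
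\]
Combining this with \eqref{last}, and using Lemma \ref{lem:loops} for $k\leq m$, we obtain
\[
\limsup_{n\to\infty}\mathbf E_n\left|\frac{R_n}{n}-(1-F_*)\right|\leq Cm^{1-\gamma}+\sum_{k>m}f_k\rho^{-k}.
\]
Letting $m\to\infty$ proves the convergence.

Finally, $F_*=\sum_kf_k$ if and only if $\rho=1$. For simple random walk on a transitive graph, this is equivalent to amenability by Kesten's criterion.
\end{proof}

\end{document}
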